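\documentclass{amsart}
\usepackage{amssymb,tikz-cd,a4wide,enumitem,hyperref}
\setlist[enumerate]{label=\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\wt}{wt}
\newcommand{\bF}{\mathbb F}
\newcommand{\sA}{\mathsf A}
\newcommand{\sH}{\mathsf H}
\newcommand{\sI}{\mathsf I}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\nil}{\mathrm{nil}}
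\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\wtl}{\widetilde}

\begin{document}
\title{Counting twisted Higgs bundles without Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Mozgovoy and Schiffmann for the Donaldson-Thomas invariants of $D$-twisted Higgs bundles on a curve of genus $g$ over a finite field, in all ranks and degrees, for $D$ canonical or of degree greater than $2g-2$. The formula is stated with the correction noted by Mozgovoy and O'Gorman. Our argument also proves Schiffmann's count of bundles with a nilpotent endomorphism. It replaces the Hall algebra of the curve and the residues of Eisenstein series by Siegel's mass formula and two telescoping sums.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{}
Fix a smooth projective geometrically connected curve $X$ of genus $g$ over $\bF_q$, a canonical divisor $K$, and a divisor $D$ of degree $\ell$. By a \emph{Higgs bundle} we mean a vector bundle $E$ together with a morphism $\theta:E\to E(D)$. Put
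\[
v=-q^{1/2},\qquad p=\ell-(2g-2),\qquad
\sH_D(r,d)=v^{-\ell r^2}\sum_{(E,\theta)}\frac1{|\Aut(E,\theta)|},
\]
where the sum is over the isomorphism classes of semistable Higgs bundles of rank $r\ge1$ and degree $d$. The Donaldson-Thomas invariants $\Omega_D(r,d)$ are defined, one slope $\tau$ at a time, by
\begin{equation}\label{eq:DT}
\sum_{d/r=\tau}\Omega_D(r,d)w^rz^d=(q-1)\Log\sH_\tau,
\qquad \sH_\tau=1+\sum_{d/r=\tau}\sH_D(r,d)w^rz^d.
\end{equation}

Schiffmann \cite{S} found a closed expression for the number $\sA_{X,r,d}$ of absolutely indecomposable vector bundles of rank $r$ and degree $d$. From it he obtained $\sH_K(r,d)$ for coprime $r,d$ in large characteristic. Mozgovoy and Schiffmann \cite{MS} then computed all the $\Omega_D(r,d)$ for $D=K$ and for $p>0$. Fedorov, Soibelman and Soibelman \cite{FSS} proved a motivic version for $D=K$. Starting from these formulas, Mellit \cite{M1} and Mozgovoy and O'Gorman \cite{MO} proved the conjectures of Hausel and Rodriguez-Villegas and of Mozgovoy on the Poincar\'e polynomials and point counts of the moduli spaces.

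All the proofs of these formulas that we know depend on the computation in \cite[\S\S4--5]{S} or on its motivic analogue. That computation uses the Hall algebra of $X$, constant terms of Eisenstein series, and Harder's theorems on their rationality and residues. The aim of this paper is to prove the main theorem of \cite{MS} without these tools. No result of \cite{S} or \cite{MS} is assumed.

The statement requires some notation. Let $Z(u)$ be the zeta function of $X$ and let $\wtl Z(u)=u^{1-g}Z(u)$. Set $Z^*(u)=Z(u)$, except that
\[
Z^*(q^{-1})=\lim_{u\to q^{-1}}(1-qu)Z(u)=q^{1-g}\frac{|\Pic^0(X)|}{q-1}.
\]
Let $\la=(1^{r_1},\dots,t^{r_t})$ be a partition with $n$ parts and let $\la'$ be its conjugate. Writing $a(s)$ and $l(s)$ for the arm and leg of a box $s$, put
\[
\ang{\la,\la}=\sum_k(\la'_k)^2,\qquad
a(\la)=\sum_{s\in\la}a(s)=\sum_k(k-1)\la'_k,\qquad
J_\la(z)=\prod_{s\in\la}Z^*\big(q^{-1-l(s)}z^{a(s)}\big).
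\]
We abbreviate $r_{<i}=\sum_{k<i}r_k$, and similarly for other inequalities. Divide $\{1,\dots,n\}$ into the \emph{strings} $I_i=\{j\mid r_{<i}<j\le r_{\le i}\}$, and let $S$ be the set of $j$ such that $j$ and $j+1$ lie in the same string. Consider
\[
L=\frac1{\prod_{i<j}\wtl Z(z_i/z_j)}\sum_{\sigma\in\mathfrak S_n}\sigma
\left[\frac{\prod_{i<j}\wtl Z(z_i/z_j)}{(1-z_1)\prod_{i<n}(1-qz_{i+1}/z_i)}\right].
\]
Let $\wtl H_\la$ be the iterated residue of $L\prod_{j\in S}dz_j/z_j$ along $z_j=qz_{j+1}$, $j\in S$. We parametrize this locus by
\begin{equation}\label{eq:locus}
z_j=q^{1-j}x_i\qquad(j\in I_i).
\end{equation}
Then $H_\la(z)$ is the value of $\wtl H_\la$ at $x_i=z^i$. For the empty partition, $J_\la=H_\la=1$.

\begin{theorem}[Mozgovoy--Schiffmann]\label{thm:main}
Let $r\ge1$ and $d\in\mathbb Z$.
\begin{enumerate}
\item We have $\Omega_K(r,d)=q\sA_{X,r,d}$.
\item Assume that $p>0$ or $D=K$, and define rational functions $X_r(z)$ by
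\[
\sum_{r\ge1}X_r(z)w^r=(q-1)\Log\Big(\sum_\la v^{\ell\ang{\la,\la}}z^{p\,a(\la)}J_\la(z)H_\la(z)w^{|\la|}\Big).
\]
Then $(1-z^r)X_r(z)$ is a polynomial, and
\[
\Omega_D(r,d)=
\begin{cases}
-\sum_{\xi^r=1}\xi^{-d}\Res_{z=\xi}X_r(z)\frac{dz}z,&p>0,\\[3pt]
-q\sum_{\xi^r=1}\xi^{-d}\Res_{z=\xi}X_r(z)\frac{dz}z,&D=K.
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The factor $z^{p\,a(\la)}$, which equals $1$ for $D=K$, is missing from Theorem~1.1 in the May 2017 version of \cite{MS}. This was pointed out in \cite[\S3]{MO}. We check in Remark~\ref{rem:factor} that the formula without this factor is false whenever $p>0$.
\end{remark}

Let us outline the proof. Sections~\ref{sec:higgs}--\ref{sec:serre} reduce the theorem to a weighted count of \emph{chains} of subsheaves $V_1\supset V_2\supset\cdots$, where $\rk V_k=\la'_k$ and $V_1$ is a vector bundle with no subsheaf of positive degree. This reduction follows the strategy of \cite{S,MS}: truncation by slopes, Serre duality, the Krull-Schmidt theorem and Jordan types. Our version needs neither torsion Higgs sheaves nor a notion of semistability in the truncated category. As in \cite{M2}, we bound slopes from above.

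The new part is the count of chains in Section~\ref{sec:chains}. Drop the bound on slopes, and record the degree of each $V_k/V_{k+1}$ in a separate variable. If $\la$ is a rectangle, the resulting series is given by Siegel's formula. Otherwise it is annihilated by a nonzero Laurent polynomial, just as $\sum_{e\in\mathbb Z}u^e$ is annihilated by $1-u$, so it counts as zero when we pass to rational functions. The Harder-Narasimhan recursion that restores the bound therefore involves only rectangles, and it telescopes. Its solution is a sum over ordered decompositions of $\la$ into rectangles. In Section~\ref{sec:DT} we see that this sum is $J_\la H_\la$, term by term.

The device of discarding series annihilated by a polynomial comes from the theory of lattice points in polyhedra, where it is used to prove Brion's formula \cite{B}. Solving a Harder-Narasimhan recursion by a sum over ordered decompositions is a familiar idea, see \cite{Za}. Stacks of chains were studied in \cite{GHS}. Chaudouard and Laumon \cite{CL} computed the contributions of rectangular Jordan types, for a different truncation.

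\subsection{Plethystic notation}
Every count is considered over all finite extensions of $\bF_q$ at once. The Adams operator $\psi_k$ replaces $X$ by $X\otimes\bF_{q^k}$ and raises $v,q,z,w$ to the $k$-th power. For a series $f$ with constant term $1$ we put
\[
\Log f=\sum_{k\ge1}\frac{\mu(k)}k\psi_k(\log f).
\]
Thus $\Log f=h$ if and only if $\log f=\sum_k\psi_k(h)/k$, and $\Log$ turns products into sums. Our proofs use only that $v^2=q$ over each extension, so the sign convention for $\psi_k(v)$ does not matter.

\section{Twisted Higgs bundles}\label{sec:higgs}

\subsection{Definitions and classical facts}
The \emph{volume} of a groupoid is the sum of $1/|\Aut x|$ over its isomorphism classes. The \emph{fiber} of a functor $\Phi$ over $y$ is the groupoid of pairs $(x,\Phi(x)\simeq y)$. By the orbit-stabilizer theorem, the objects $x$ with $\Phi(x)$ isomorphic to $y$ have total volume equal to that of the fiber divided by $|\Aut y|$.

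We use Harder-Narasimhan (HN) filtrations of vector bundles and of Higgs bundles, Serre duality, and the Riemann-Roch formula
\[
\chi(E,F):=\dim\Hom(E,F)-\dim\Ext^1(E,F)=(1-g)\rk E\rk F+\rk E\deg F-\deg E\rk F.
\]
The function $(1-u)(1-qu)Z(u)$ is a polynomial, so the series $Z(u)$ converges to a positive number for $0<u<q^{-1}$. The functional equation can be written as
\begin{equation}\label{eq:FE}
\frac{\wtl Z(u)}{\wtl Z(u^{-1})}=\frac{q^{1-g}Z(u)}{Z(q^{-1}u)}.
\end{equation}
Siegel's formula \cite{HN,DR} says that the vector bundles of rank $m$ and any fixed degree have volume
\begin{equation}\label{eq:siegel}
q^{(g-1)m^2}Z^*(q^{-1})Z(q^{-2})\cdots Z(q^{-m}).
\end{equation}
Finally, the subsheaves $F$ of full rank in a vector bundle $E$ of rank $m$ are counted by
\begin{equation}\label{eq:quot}
\sum_Fu^{\deg E/F}=Z(u)Z(qu)\cdots Z(q^{m-1}u).
\end{equation}
Indeed, both sides are Euler products. At a point whose residue field has $Q$ elements, there are $Q^{\sum_j(j-1)e_j}$ Hermite normal forms with diagonal entries of valuations $e_1,\dots,e_m$.

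\subsection{Homological properties}
We need two counts of extensions. The second is a special case of the exact sequence of Gothen and King \cite{GK}.

\begin{lemma}\label{lem:ext}
Fix an exact sequence of coherent sheaves $0\to A_0\to E_0\to B_0\to0$ and inclusions $A_0\subset A$, $B_0\subset B$. The groupoid of commutative diagrams with exact rows
\[
\begin{tikzcd}[row sep=small]
0\rar&A_0\rar\dar[hook]&E_0\rar\dar[dashed]&B_0\rar\dar[hook]&0\\
0\rar&A\rar[dashed]&E\rar[dashed]&B\rar&0
\end{tikzcd}
\]
has volume $q^{-\chi(B/B_0,A)}$. In each of them $E_0\to E$ is injective.
\end{lemma}
\begin{proof}
The pushout of the top row and the pullback of the bottom row are extensions of $B_0$ by $A$, and the middle arrow amounts to an isomorphism between them. On a curve the restriction $\Ext^1(B,A)\to\Ext^1(B_0,A)$ is onto. So there are $|\Ext^1(B,A)|/|\Ext^1(B_0,A)|$ possible classes for the bottom row. Each admits $|\Hom(B_0,A)|$ middle arrows and has $|\Hom(B,A)|$ automorphisms. This gives the volume. Injectivity follows from the snake lemma.
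\end{proof}

\begin{lemma}\label{lem:higgsext}
Assume that $p\ge0$. Let $(E'',\theta'')$ be semistable, of slope smaller than every HN slope of the Higgs bundle $(E',\theta')$. Then the groupoid of extensions of $(E'',\theta'')$ by $(E',\theta')$ has volume $q^{\ell\rk E'\rk E''}$.
\end{lemma}
\begin{proof}
An extension of $E''$ by $E'$ carries a Higgs field compatible with $\theta'$ and $\theta''$ if and only if its class is killed by
\[
\delta:\Ext^1(E'',E')\to\Ext^1(E'',E'(D)),\qquad \eta\mapsto\theta'\eta-\eta\theta''.
\]
These fields then form a torsor under $\Hom(E'',E'(D))$. By Serre duality, $(\coker\delta)^*$ is the space of Higgs morphisms $E'\to E''(K-D)$, which vanishes by the assumption on slopes. The volume is therefore
\[
\frac{|\ker\delta|\,|\Hom(E'',E'(D))|}{|\Hom(E'',E')|}=q^{\chi(E'',E'(D))-\chi(E'',E')}=q^{\ell\rk E'\rk E''}.\qedhere
\]
\end{proof}

\subsection{Nonpositive bundles}
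A vector bundle is \emph{nonpositive} if all its HN slopes are $\le0$, and \emph{positive} if they are all $>0$. The zero bundle is both. Every vector bundle has a unique positive subbundle with nonpositive quotient.

Nonpositive bundles are closed under subsheaves, extensions, and twisting by line bundles of degree $\le0$. There are finitely many of each rank and degree, and nonpositivity is unaffected by extension of the ground field.

\begin{lemma}\label{lem:gap}
Let $E$ have rank $r$ and slope at most $-r|\ell|$. Assume that $E$ underlies a semistable Higgs bundle, or that $D=K$ and $E$ is indecomposable. Then $E$ is nonpositive.
\end{lemma}
\begin{proof}
It is enough to show that consecutive HN slopes of $E$ differ by at most $\ell$. At a larger gap, the corresponding step $E'$ of the filtration satisfies $\Hom(E',(E/E')(D))=0$. Then $E'$ is invariant under every Higgs field and is destabilizing. If $D=K$, then also $\Ext^1(E/E',E')=0$, so $E$ is decomposable.
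\end{proof}

\section{Generating functions and Donaldson-Thomas invariants}

From now on we assume that $p>0$ or $D=K$. In this section we recover the invariants $\Omega_D(r,d)$ from the series
\[
\sI_D=\sum_{\substack{(E,\theta)\\E\text{ nonpositive}}}\frac{v^{-\ell(\rk E)^2}}{|\Aut(E,\theta)|}w^{\rk E}z^{-\deg E},
\]
in which no semistability condition is imposed.

A curve over a finite field has a line bundle of degree one. Twisting by it and dualizing both preserve semistability and absolute indecomposability. Hence $\sH_D(r,d)$, $\Omega_D(r,d)$ and $\sA_{X,r,d}$ are invariant under $d\mapsto d+r$ and $d\mapsto-d$.

\begin{proposition}\label{prop:stable}
For $d>r^2|\ell|$, the coefficient of $w^rz^d$ in $(q-1)\Log\sI_D$ is $\Omega_D(r,d)$.
\end{proposition}
\begin{proof}
Put $N=r|\ell|$. Let $(E,\theta)$ have rank at most $r$, and let $(E_0,\theta_0)$ be the step of its HN filtration made of the factors of slope $\ge-N$. By Lemma~\ref{lem:gap}, the bundles underlying the other factors are nonpositive. So $E$ is nonpositive if and only if $E_0$ is.

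Let $\sI'$ be the part of $\sI_D$ coming from the Higgs bundles whose HN slopes, as Higgs bundles, are all $\ge-N$. We rebuild $(E,\theta)$ from $(E_0,\theta_0)$ by adding one factor at a time. Lemma~\ref{lem:higgsext} and the identity $v^{-\ell(r'+r'')^2}q^{\ell r'r''}=v^{-\ell r'^2}v^{-\ell r''^2}$ give
\[
\sI_D\equiv\sI'\prod_{\tau>N}\sH_\tau\pmod{w^{r+1}}.
\]
Every monomial $w^{r'}z^{d'}$ of $\sI'$ has $d'\le Nr'$, so the same holds for $\Log\sI'$. Now apply $\Log$ and use \eqref{eq:DT}.
\end{proof}

\section{Serre duality and nilpotent pairs}\label{sec:serre}

In this section we express $\sI_D$ first through nilpotent pairs and then through chains.

\subsection{Consequences of Serre duality}
Let $M=\mathcal O(D-K)$, a line bundle of degree $p$. For $E$ of rank $r$, Riemann-Roch and Serre duality give $|\Hom(E,E(D))|=q^{(\ell+1-g)r^2}|\Hom(E\otimes M,E)|$. Hence
\[
\sI_D=\sum_{E\text{ nonpositive}}v^{p(\rk E)^2}\frac{|\Hom(E\otimes M,E)|}{|\Aut E|}w^{\rk E}z^{-\deg E}.
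\]
Define $\sI_D^\nil$ by the same sum, counting only the nilpotent maps $\theta:E\otimes M\to E$. We call such an $(E,\theta)$ a \emph{nilpotent pair}. The characteristic polynomial of any $\theta$ has its non-leading coefficients in the spaces $H^0(M^{-i})$, $i\ge1$. Therefore
\begin{equation}\label{eq:allnil}
\sI_D=\sI_D^\nil\qquad\text{if }p>0.
\end{equation}

\subsection{The canonical divisor}
For $D=K$ we repeat the argument of \cite[\S2]{S} and \cite[\S4.3]{MS}. Let $\sA^{\le0}=\sum_Ew^{\rk E}z^{-\deg E}$, summed over the absolutely indecomposable nonpositive bundles.

\begin{proposition}\label{prop:KS}
We have $(q-1)\Log\sI_K^\nil=\sA^{\le0}$ and $(q-1)\Log\sI_K=q\sA^{\le0}$.
\end{proposition}
\begin{proof}
For an indecomposable bundle $F$, the quotient of $\End F$ by its radical is a field $\bF_{q^{e_F}}$. Tensoring with $\overline{\bF}_q$ shows that $F$ splits there into $e_F$ distinct indecomposables, which form a Frobenius orbit. This orbit determines $F$, by the Noether-Deuring theorem. Every orbit occurs, because a bundle defined over a finite extension is a summand of the base change of its direct image to $X$. Applied over $\bF_{q^k}$, this correspondence identifies the absolutely indecomposable bundles with the fixed points of the $k$-th power of Frobenius. Thus
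\begin{equation}\label{eq:galois}
\psi_k(\sA^{\le0})=\sum_{F:\ e_F\mid k}e_F\big(w^{\rk F}z^{-\deg F}\big)^{k/e_F},
\end{equation}
where $F$ runs over the indecomposable nonpositive bundles.

If $E=\bigoplus_FF^{\oplus n_F}$, the quotient of $\End E$ by its radical is $\prod_F\mathrm{Mat}_{n_F}(\bF_{q^{e_F}})$. An endomorphism is invertible, or nilpotent, exactly when its image there is. Of the $Q^{n^2}$ elements of $\mathrm{Mat}_n(\bF_Q)$, exactly $Q^{n^2-n}$ are nilpotent \cite{FH}. Euler's identity reads
\[
\sum_{n\ge0}\frac{Q^{n^2-n}}{|\GL_n(\bF_Q)|}u^n=\exp\sum_{m\ge1}\frac{u^m}{m(Q^m-1)}.
\]
By the Krull-Schmidt theorem, $\log\sI_K^\nil$ and $\log\sI_K$ are therefore the values at $\varepsilon=0$ and $\varepsilon=1$ of
\[
\sum_F\sum_{m\ge1}\frac{q^{\varepsilon e_Fm}}{m(q^{e_Fm}-1)}\big(w^{\rk F}z^{-\deg F}\big)^m
=\sum_{k\ge1}\frac1k\psi_k\Big(\frac{q^\varepsilon\sA^{\le0}}{q-1}\Big).
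\]
Here we put $k=e_Fm$ and used \eqref{eq:galois}.
\end{proof}

\subsection{From nilpotent pairs to chains}
A \emph{chain} $V$ is a vector bundle $V_1$ with subsheaves $V_1\supset V_2\supset\cdots$ that are eventually zero. They need not be saturated. The \emph{type} of $V$ is the partition $\la$ with $\la'_k=\rk V_k$, and its \emph{degree} is $\deg V_1$. We call $V$ positive or nonpositive when $V_1$ is. For two chains put
\[
\chi(V,W)=\sum_k\chi(V_k/V_{k+1},W_k).
\]
The next statement is a version, with kernels in place of cokernels, of the Jordan stratification in \cite[\S3]{S} and \cite[\S5]{MS}.

\begin{proposition}\label{prop:jordan}
We have
\[
\sI_D^\nil=\sum_\la v^{\ell\ang{\la,\la}}z^{p\,a(\la)}F_\la(z)w^{|\la|},\qquad
F_\la(z)=\sum_V\frac{q^{\chi(V,V)}}{|\Aut V|}z^{-\sum_k\deg V_k},
\]
where $V$ runs over the nonpositive chains of type $\la$.
\end{proposition}
\begin{proof}
We attach a chain $V$ to each nilpotent pair $(E,\theta)$, by induction on the rank. Define $V_1\subset E$ by $\ker\theta=V_1\otimes M$ and put $E'=E/V_1$. Then $\theta$ factors through an injection $\iota:E'\otimes M\to E$. So $E'$ is a vector bundle, with an induced nilpotent map $\theta'$. Let $V'$ be the chain of $(E',\theta')$, and set $V_{k+1}=\iota(V'_k\otimes M)\subset V_1$.

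Let $\la$ be the type of $V$. By construction, $E$ contains $V_1$ and is an iterated extension of the bundles $V_k\otimes M^{1-k}$. Since $p\ge0$, it is nonpositive if and only if $V_1$ is. Moreover
\[
\rk E=|\la|,\qquad -\deg E=p\,a(\la)-\sum_k\deg V_k.
\]

Now fix $V$, and hence $V'$. The pairs over $V$ that induce a given pair $(E',\theta')$ over $V'$ are the same as the diagrams
\[
\begin{tikzcd}[row sep=small]
0\rar&V_2\rar\dar[hook]&E'\otimes M\rar{\theta'}\dar[dashed]{\iota}&\im\theta'\rar\dar[hook]&0\\
0\rar&V_1\rar[dashed]&E\rar[dashed]&E'\rar&0.
\end{tikzcd}
\]
Indeed, in such a diagram $\iota$ is injective. So the composite $E\otimes M\to E'\otimes M\to E$ has kernel $V_1\otimes M$, induces $\theta'$, and is nilpotent. By Lemma~\ref{lem:ext} these diagrams have volume $q^{-\chi(\coker\theta',V_1)}$. The sheaf $\coker\theta'$ has rank $\rk V_2$ and degree $\deg V_2-p\rk E'$, so
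\[
\chi(\coker\theta',V_1)=\chi(V_2,V_1)+p\la'_1(\la'_2+\la'_3+\cdots).
\]
By induction, the fiber over $V$ has volume
\[
q^{-\sum_k\chi(V_{k+1},V_k)-p\sum_{i<j}\la'_i\la'_j}
=q^{\chi(V,V)+(g-1)\ang{\la,\la}}\,v^{p\ang{\la,\la}-p|\la|^2}.
\]
Multiplying by $v^{p|\la|^2}$ gives $v^{\ell\ang{\la,\la}}q^{\chi(V,V)}$, as required.
\end{proof}

\section{Counting chains}\label{sec:chains}

In this section we compute a refinement of $F_\la$ in several variables. We fix $t$ and consider only partitions with parts at most $t$. A \emph{series} is any formal linear combination of Laurent monomials in $x_1,\dots,x_t$. Until Lemma~\ref{lem:all} establishes finiteness, the coefficients of our counting series are taken in $[0,\infty]$.

\subsection{Extensions of chains}
If $V$ has type $(1^{r_1},\dots,t^{r_t})$, then $V_k/V_{k+1}$ has rank $r_k$. Put
\[
x^V=\prod_kx_k^{-\deg V_k/V_{k+1}},\qquad \wt(V)=\frac{q^{\chi(V,V)}}{|\Aut V|}x^V.
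\]
Let $C_{\la,d}$ be the sum of $\wt(V)$ over all chains of type $\la$ and degree $d$. Let $C^{>0}_{\la,d}$ and $C^{\le0}_{\la,d}$ be the sums over the positive and the nonpositive ones.

For series or rational functions $f$ and $h$, attached to types with multiplicities $(r'_k)$ and $(r''_k)$, define
\begin{equation}\label{eq:star}
f*h=q^{(1-g)\sum_{i\le j}r'_ir''_j}\;f\big((q^{r''_{\ge k}}x_k)_k\big)\;h\big((q^{-r'_{\le k}}x_k)_k\big).
\end{equation}
We attach $f*h$ to the union of the two types, which has multiplicities $(r'_k+r''_k)$. By Riemann-Roch, $x^{V'}*x^{V''}=q^{\chi(V',V'')}x^{V'}x^{V''}$. The product is associative, because this exponent is bilinear in the ranks and degrees.

A subbundle $V'_1\subset V_1$ determines two chains, $V'_k=V'_1\cap V_k$ and $V''_k=V_k/V'_k$. We then say that $V$ is an extension of $V''$ by $V'$.

\begin{lemma}\label{lem:product}
For any chains $V'$ and $V''$ we have $\wt(V')*\wt(V'')=\sum_Vn_V\wt(V)$. Here $n_V$ is the number of subbundles of $V_1$ whose two chains are isomorphic to $V'$ and $V''$ respectively.
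\end{lemma}
\begin{proof}
Construct the sequences $0\to V'_k\to V_k\to V''_k\to0$ for $k=t,\dots,1$, applying Lemma~\ref{lem:ext} at each step. This shows that the extensions of $V''$ by $V'$ have volume $q^{-\chi(V'',V')}$. Each of them satisfies $x^V=x^{V'}x^{V''}$ and
\[
\chi(V,V)-\chi(V'',V')=\chi(V',V')+\chi(V'',V'')+\chi(V',V'').\qedhere
\]
\end{proof}

Let $\la\ne\emptyset$. Splitting off the positive part of $V_1$ gives the recursion
\begin{equation}\label{eq:HN}
C_{\la,d}=C^{>0}_{\la,d}+C^{\le0}_{\la,d}
+\sum_{e\ge\max(1,d)}\ \sum_{\substack{\alpha\cup\beta=\la\\\alpha,\beta\ne\emptyset}}C^{>0}_{\alpha,e}*C^{\le0}_{\beta,d-e}.
\end{equation}
Note that $C^{>0}_{\la,d}=0$ for $d\le0$ and $C^{\le0}_{\la,d}=0$ for $d>0$.

\subsection{Products of rectangles}
With the strings $I_i$ of the introduction, put
\[
\wtl J_\la=\prod_{k\le i}\ \prod_{j\in I_i}Z^*\big(q^{r_{<k}-j}x_i/x_k\big).
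\]
Number the rows of $\la$ from shortest to longest. The box in row $j\in I_i$ and column $k$ has arm $i-k$ and leg $j-1-r_{<k}$. Hence $\wtl J_\la$ becomes $J_\la(z)$ at $x_i=z^i$.

A \emph{word} of type $\la$ is a sequence $\ga=(\ga_1,\dots,\ga_c)$ of nonempty rectangular partitions $\ga_a=(i_a^{m_a})$ whose union is $\la$. Put
\[
G_\ga=\wtl J_{\ga_1}*\dots*\wtl J_{\ga_c}.
\]
This product rescales the variables of each factor. Let $u_a$ be the multiple of $x_{i_a}$ that replaces $x_{i_a}$ in the $a$-th factor, so that
\begin{equation}\label{eq:u}
\big(x_{i_1}^{-d_1}\wtl J_{\ga_1}\big)*\dots*\big(x_{i_c}^{-d_c}\wtl J_{\ga_c}\big)=G_\ga\,u_1^{-d_1}\cdots u_c^{-d_c}.
\end{equation}

Define the \emph{blocks} $B_1,\dots,B_c$ of $\ga$ in turn: $B_a$ consists of the $m_a$ smallest elements of $I_{i_a}$ not used by earlier blocks. An \emph{inversion} of $\ga$ is a pair $h<j$ with $h\in B_b$, $j\in B_a$ and $b<a$.

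\begin{lemma}\label{lem:word}
With $z_j$ as in \eqref{eq:locus}, we have
\[
u_a=q^{m_{>a}}z_{\min B_a},\qquad
G_\ga=\wtl J_\la\prod_{\text{inversions }h<j}\frac{q^{1-g}Z^*(z_j/z_h)}{Z(q^{-1}z_j/z_h)}.
\]
In particular, for $b<a$ the ratio $u_a/u_b$ is either a nonconstant monomial or a negative power of $q$.
\end{lemma}
\begin{proof}
Let $n_{a,k}$ be the number of elements of $I_k$ in $B_1\cup\dots\cup B_{a-1}$. The $a$-th factor of $G_\ga$ involves only the $x_k$ with $k\le i_a$. By \eqref{eq:star}, such an $x_k$ is multiplied there by $q$ to the power
\[
\sum_{b>a,\ i_b\ge k}m_b-\sum_{b<a,\ i_b\le k}m_b=m_{>a}-r_{<k}-n_{a,k}.
\]
Since $\min B_a=r_{<i_a}+n_{a,i_a}+1$, this gives the formula for $u_a$. It also gives
\[
G_\ga=q^{(1-g)N}\prod_a\prod_{j\in B_a}\prod_{k\le i_a}Z^*\big(q^{r_{<k}+n_{a,k}-1}z_j/x_k\big),
\]
where $N=\sum_{b<a,\,i_b\le i_a}m_bm_a$ is the number of inversions. For $j\in B_a$ and $k\le i_a$, cancelling consecutive factors shows that
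\[
Z^*\big(q^{r_{<k}+n_{a,k}-1}z_j/x_k\big)
=Z^*\big(q^{r_{<k}-1}z_j/x_k\big)\prod_{h=r_{<k}+1}^{r_{<k}+n_{a,k}}\frac{Z^*(z_j/z_h)}{Z(q^{-1}z_j/z_h)}.
\]
The first factors on the right multiply to $\wtl J_\la$, and the pairs $(h,j)$ that occur are exactly the inversions.
\end{proof}

\subsection{The volume of all chains}
Let $f$ be a series with finite coefficients and $R$ a rational function. We write $f\sim R$ if there is a nonzero Laurent polynomial $Q$ such that $QR$ is a Laurent polynomial and $Qf=QR$. \emph{When $f$ and $R$ depend on degrees $d$ or $e$, we require a single $Q$ that works for all of them.}

We may replace $Q$ by any nonzero multiple, so $\sim$ respects finite sums. It also respects rescaling of the variables. If the coefficients of a product $fh$ converge absolutely, then $(Qf)(Q'h)=QQ'(fh)$ for all Laurent polynomials $Q,Q'$. Hence $\sim$ respects every product $f*h$ whose coefficients converge absolutely.

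\begin{lemma}\label{lem:all}
For $\la\ne\emptyset$, the series $C_{\la,d}$ has finite coefficients, and
\[
C_{\la,d}\sim
\begin{cases}
x_i^{-d}\wtl J_\la&\text{if }\la=(i^m),\\
0&\text{if $\la$ is not a rectangle.}
\end{cases}
\]
\end{lemma}
\begin{proof}
In this proof we expand the nonconstant factors of each $\wtl J$ in powers of $x_i/x_k$, $k<i$.

A chain of type $(i^m)$ is a bundle $V_1$ of rank $m$ with successive subsheaves $V_2,\dots,V_i$ of full rank. For $k<i$ let $e_k$ be the length of $V_k/V_{k+1}$. Then
\[
q^{\chi(V,V)}x^V=q^{(1-g)m^2}x_i^{-d}\prod_{k<i}(q^{-m}x_i/x_k)^{e_k}.
\]
So \eqref{eq:siegel} and \eqref{eq:quot} give $C_{\la,d}=x_i^{-d}\wtl J_\la$.

For general $\la$, let $\ga$ be the word of type $\la$ with $i_1>\dots>i_c$. A chain of type $\la$ is in exactly one way an iterated extension of chains of types $\ga_1,\dots,\ga_c$, listed from subobject to quotient. Indeed, comparing ranks shows that this happens precisely when the $a$-th subbundle is the saturation of $V_{i_a}$ in $V_1$. The word $\ga$ has no inversions and satisfies $m_{>a}=r_{<i_a}$. So $G_\ga=\wtl J_\la$ and $u_a=x_{i_a}$ by Lemma~\ref{lem:word}. Lemma~\ref{lem:product} and \eqref{eq:u} now give
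\begin{equation}\label{eq:delta}
C_{\la,d}=\wtl J_\la\sum_{d_1+\dots+d_c=d}x_{i_1}^{-d_1}\cdots x_{i_c}^{-d_c}.
\end{equation}

Each coefficient of this series is bounded by a coefficient of the series obtained from $\wtl J_\la$ by setting $x_{i_1}=\dots=x_{i_c}=1$. Consider a factor $Z(q^{r_{<k}-j}x_i/x_k)$ with $k<i$ and $j\in I_i$. If $r_k=0$, it becomes a power series in $x_k^{-1}$. If $r_k>0$, then $j-r_{<k}\ge2$ and it becomes a convergent numerical series. So all coefficients are finite. Finally, if $c\ge2$, the series \eqref{eq:delta} is annihilated by $1-x_{i_1}/x_{i_2}$.
\end{proof}

\subsection{The volume of nonpositive chains}
For a word $\ga$ of length $c$ put
\[
R_\ga=G_\ga\,\frac{u_1\cdots u_c}{(u_2-u_1)\cdots(u_c-u_{c-1})}.
\]
The denominator is nonzero by Lemma~\ref{lem:word}. In sums over words, $c$ and the $u_a$ refer to the word being summed.

\begin{proposition}\label{prop:key}
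For $\la\ne\emptyset$ we have
\[
C^{\le0}_{\la,d}\sim\sum_\ga R_\ga\,u_1^{-1}u_c^{-d}\quad(d\le0),\qquad\qquad
C^{>0}_{\la,d}\sim\sum_\ga R_\ga\,u_1^{-d}u_c^{-1}\quad(d>0),
\]
where $\ga$ runs over the words of type $\la$.
\end{proposition}
\begin{proof}
We use \eqref{eq:HN} and induction on $|\la|$. All terms of \eqref{eq:HN} have nonnegative coefficients. By Lemma~\ref{lem:all}, every sum and product in it therefore converges absolutely, coefficient by coefficient.

A pair of words of nonempty types $\alpha,\beta$ with $\alpha\cup\beta=\la$ is the same as a word $\ga$ of type $\la$ cut after its $a$-th letter, $1\le a<c$. By induction and \eqref{eq:u}, this pair contributes to $C^{>0}_{\alpha,e}*C^{\le0}_{\beta,d-e}$ the rational function
\[
R_\ga\,(u_{a+1}-u_a)\cdot u_1^{-e}u_a^{-1}\cdot u_{a+1}^{-1}u_c^{e-d}
=R_\ga\,\big(u_a^{-1}-u_{a+1}^{-1}\big)\,u_1^{-e}u_c^{e-d}.
\]
The sum over $a$ telescopes. Writing $T_\ga(e)=u_1^{-e}u_c^{e-d-1}$, we obtain
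\[
\sum_{\substack{\alpha\cup\beta=\la\\\alpha,\beta\ne\emptyset}}C^{>0}_{\alpha,e}*C^{\le0}_{\beta,d-e}
\ \sim\sum_{\ga:\ c\ge2}R_\ga\,\big(T_\ga(e+1)-T_\ga(e)\big).
\]

Choose a Laurent polynomial $Q\neq0$, independent of $d$ and $e$, that turns this relation into an equality and clears the denominators of all the $R_\ga$. Multiply by $Q$ and sum over $e\ge e_0=\max(1,d)$. This sum telescopes too. By Lemma~\ref{lem:word}, $u_c/u_1$ is a nonconstant monomial or a number in $(0,1)$. In both cases $QR_\ga T_\ga(e)$ tends to zero coefficientwise as $e\to\infty$. So the double sum in \eqref{eq:HN} is $\sim-\sum_{c\ge2}R_\ga T_\ga(e_0)$.

A word of length one exists only when $\la=(i^m)$, and then $R_\ga T_\ga(e_0)=x_i^{-d}\wtl J_\la$. Thus Lemma~\ref{lem:all} says that $C_{\la,d}\sim\sum_{c=1}R_\ga T_\ga(e_0)$. Substituting in \eqref{eq:HN}, we find
\[
C^{>0}_{\la,d}+C^{\le0}_{\la,d}\sim\sum_\ga R_\ga T_\ga(e_0).
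\]
This is the first formula when $d\le0$ and the second when $d>0$.
\end{proof}

\section{Computation of DT invariants}\label{sec:DT}

It remains to recognize the sum over words as the residue $\wtl H_\la$, and to collect the results.

\subsection{The residue}
The condition on permutations in the next proof also appears in \cite[\S4.1]{M1}.

\begin{lemma}\label{lem:residue}
For $\la\ne\emptyset$ we have
\[
\wtl J_\la\wtl H_\la=\sum_\ga\frac{G_\ga}{(1-u_c)\prod_{a<c}(1-u_a/u_{a+1})}=\sum_\ga\frac{R_\ga}{u_1(1-u_c)},
\]
where $\ga$ runs over the words of type $\la$.
\end{lemma}
\begin{proof}
View $\sigma\in\mathfrak S_n$ as the list $\sigma(1),\dots,\sigma(n)$. By \eqref{eq:FE}, its term in $L$ is
\[
\frac1{(1-z_{\sigma(1)})\prod_{i<n}(1-qz_{\sigma(i+1)}/z_{\sigma(i)})}
\prod_{\substack{h<j\\j\text{ precedes }h}}\frac{q^{1-g}Z(z_j/z_h)}{Z(q^{-1}z_j/z_h)}.
\]
On the locus \eqref{eq:locus}, the ratio $z_j/z_h$ equals $q^{h-j}$ if $h$ and $j$ lie in the same string, and is nonconstant otherwise. So at the generic point of the locus the only singular factors are, for $j\in S$,
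\begin{enumerate}
\item $(1-qz_{j+1}/z_j)^{-1}$, present when $j+1$ immediately follows $j$;
\item $Z(z_{j+1}/z_j)$, present when $j+1$ precedes $j$.
\end{enumerate}
These cases exclude each other and give simple poles. The form $(1-qz_{j+1}/z_j)^{-1}dz_j/z_j$ has residue $1$. So the iterated residue is found by multiplying by $\prod_{j\in S}(1-qz_{j+1}/z_j)$ and restricting to the locus. The result is zero unless i) or ii) holds for every $j\in S$. In that case the factors i) disappear and the factors ii) become $Z^*(q^{-1})$.

Given such a $\sigma$, cut each string between $j$ and $j+1$ whenever ii) holds. Each piece appears in $\sigma$ as an uninterrupted increasing run, and the pieces of one string appear in decreasing order. Read from right to left, the pieces are therefore the blocks of a unique word $\ga$. Conversely, every word gives such a permutation, namely the list $B_c,B_{c-1},\dots,B_1$ with each block increasing.

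For this permutation, the pairs $h<j$ in which $j$ precedes $h$ are the inversions of $\ga$. By Lemma~\ref{lem:word} they contribute $G_\ga/\wtl J_\la$. The same lemma gives $z_{\sigma(1)}=z_{\min B_c}=u_c$. At the junction of $B_{a+1}$ and $B_a$ it gives
\[
q\,\frac{z_{\min B_a}}{z_{\max B_{a+1}}}=q^{m_{a+1}}\frac{z_{\min B_a}}{z_{\min B_{a+1}}}=\frac{u_a}{u_{a+1}}.
\]
This proves the first equality. The second is the definition of $R_\ga$.
\end{proof}

\begin{proposition}\label{prop:JH}
For every $\la$, the series $F_\la(z)$ is the Taylor expansion of $J_\la(z)H_\la(z)$ at $z=0$.
\end{proposition}
\begin{proof}
We may assume that $\la\ne\emptyset$. The series $C^{\le0}_{\la,d}$ is homogeneous of degree $-d$, so we can form $C=\sum_{d\le0}C^{\le0}_{\la,d}$. Clear denominators in Proposition~\ref{prop:key} and sum the geometric series in $u_c$. By Lemma~\ref{lem:residue} this gives $C\sim\wtl J_\la\wtl H_\la$.

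Write $x_k=y_1\cdots y_k$, so that $x^V=\prod_ky_k^{-\deg V_k}$. In a nonpositive chain every $V_k$ has degree $\le0$. So $C$ belongs to the integral domain $\mathbb R[[y_1,\dots,y_t]]$, and it equals $\wtl J_\la\wtl H_\la$ in the field of fractions.

Now put all $y_k=z$, that is, $x_i=z^i$. Each factor in the middle expression of Lemma~\ref{lem:residue} is a constant or a rational function of a single monomial $x_i$ or $x_i/x_k$, $i\ne k$. So no denominator vanishes identically. The substitution sends $C$ to $F_\la(z)$ and $\wtl J_\la\wtl H_\la$ to $J_\la(z)H_\la(z)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $D=K$ and $d>r^2|\ell|$. By Lemma~\ref{lem:gap}, the coefficient of $w^rz^d$ in $\sA^{\le0}$ is $\sA_{X,r,-d}=\sA_{X,r,d}$. Propositions~\ref{prop:stable} and~\ref{prop:KS} give $\Omega_K(r,d)=q\sA_{X,r,d}$. Both sides are $r$-periodic in $d$, so i) holds for all $d$.

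For ii), Propositions~\ref{prop:jordan} and~\ref{prop:JH} show that $\sum_rX_r(z)w^r=(q-1)\Log\sI_D^\nil$. Put $\kappa=1$ if $p>0$, and $\kappa=q$ if $D=K$. By \eqref{eq:allnil} and Proposition~\ref{prop:KS} we have $\Log\sI_D=\kappa\Log\sI_D^\nil$. Proposition~\ref{prop:stable} and periodicity now give
\[
\kappa X_r(z)=\frac{\sum_{e=1}^r\Omega_D(r,e)z^e}{1-z^r}+\text{a polynomial in }z.
\]
Thus $(1-z^r)X_r(z)$ is a polynomial, and for $\xi^r=1$ we have
\[
-\kappa\Res_{z=\xi}X_r(z)\frac{dz}z=\frac1r\sum_{e=1}^r\Omega_D(r,e)\xi^e.
\]
Multiplying by $\xi^{-d}$ and summing over $\xi$ leaves $\Omega_D(r,d)$ on the right.\qed

\begin{remark}\label{rem:factor}
Let $p>0$, and define $X_2^\circ$ like $X_2$ but without the factors $z^{p\,a(\la)}$. The only partition of size at most two with $a(\la)\ne0$ is $(2)$. Hence
\[
X_2(z)-X_2^\circ(z)=(q-1)q^\ell Z^*(q^{-1})\frac{(z^p-1)Z(q^{-1}z)}{1-z^2}.
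\]
This function has a simple pole at $z=1$, with residue $\frac p2(q-1)q^\ell Z^*(q^{-1})^2\ne0$. The theorem gives $\Omega_D(2,0)+\Omega_D(2,1)=-2\Res_{z=1}X_2(z)\,dz/z$. So the formula with $X_2^\circ$ in place of $X_2$ fails for every curve.
\end{remark}

\end{document}
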